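\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{fac}{Fact}[section]
\newtheorem{lem}[fac]{Lemma}
\newtheorem{prop}[fac]{Proposition}
\newtheorem{theo}[fac]{Theorem}
\newtheorem{coro}[fac]{Corollary}
\newtheorem{crit}[fac]{Criterion}
\theoremstyle{definition}
\newtheorem{const}[fac]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[fac]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ft}{\mathfrak t}

\title[Prescribed Brauer groups at prescribed places]{Del Pezzo surfaces with a prescribed Brauer group working at prescribed places}
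\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jahnel and Schindler constructed del Pezzo surfaces over $\Q$ with $\Br(X)/\Br(\Q)\cong\Z/2$ whose nontrivial class evaluates non-constantly exactly at a given finite set of places. They asked about other groups. We give such surfaces, over every number field, for ten groups. Our list is complete in each degree, in the sense that over $\Q$ any other nonzero Brauer group pairs nontrivially with a zero-cycle of degree zero at some prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a del Pezzo surface over a number field $k$, that is, a smooth, projective, geometrically integral surface with $-K_X$ ample. Its degree is $d=K_X^2$. The group $\Br(X)/\Br(k)$ is finite and vanishes for $d\geq5$. Its possible values for $d\le4$ are listed in \cite{SD} and \cite{Co}.

At a place $\nu$ of $k$, a class $\alpha\in\Br(X)$ defines an evaluation map $X(k_\nu)\to\Q/\Z$, which extends to zero-cycles by corestriction. Following J.~Jahnel and D.~Schindler \cite{JS}, we say that $\alpha$ \emph{works} at $\nu$ if its evaluation on $X(k_\nu)$ is non-constant. We call $\alpha$ \emph{silent} at $\nu$ if it vanishes on every zero-cycle of degree zero on $X_{k_\nu}$. A silent class does not work. Both notions depend only on $\alpha$ modulo $\Br(k)$, and we use them for surfaces over local fields, too.

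Jahnel and Schindler showed that, for every $d\leq4$ and every finite set $S$ of places of $\Q$, there is a del Pezzo surface of degree $d$ with a rational point and $\Br(X)/\Br(\Q)\cong\Z/2$ whose nontrivial class works exactly at $S$. They left open what happens for other Brauer groups. To state the answer, we define four sets of groups:
\begin{align*}
\cB_4&=\{0,\ \Z/2\},\\
\cB_3&=\cB_4\cup\{\Z/3\},\\
\cB_2&=\cB_3\cup\{\Z/4,\ (\Z/2)^2,\ (\Z/2)^3\},\\
\cB_1&=\cB_2\cup\{\Z/5,\ \Z/6,\ (\Z/3)^2,\ \Z/2\times\Z/4,\ (\Z/2)^4\}.
\end{align*}

\begin{theo}\label{theo1}
Let $k$ be a number field, $1\leq d\leq4$, and $0\neq B\in\cB_d$. Let $S$ be a finite set of non-complex places of $k$, containing no real place if $\#B$ is odd. Then there is a del Pezzo surface $X$ of degree $d$ over $k$ with $X(k)\neq\emptyset$ and $\Br(X)/\Br(k)\cong B$ such that the following hold.
\begin{enumerate}
\item[i)] At each finite place in $S$, every nontrivial class works.
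\item[ii)] At each real place in $S$, some class works. If $2B=0$ then every nontrivial class does.
\item[iii)] At each place outside $S$, every class is silent.
\end{enumerate}
\end{theo}

The conditions on $S$ are necessary, since $\Br(\mathbb C)=0$ and $\Br(\R)=\Z/2$. The second result shows that the sets $\cB_d$ cannot be enlarged.

\begin{theo}\label{theo2}
Let $X$ be a del Pezzo surface of degree $d\leq4$ over a number field $k$. Assume that the narrow class number of $k$ is prime to the order of $\Br(X)/\Br(k)$, as is the case for $k=\Q$. Then the elements of $\Br(X)/\Br(k)$ that are silent at all finite places form a group belonging to $\cB_d$.
\end{theo}

Together, these theorems settle the question of \cite{JS} in two forms. The first is the theorem of Jahnel and Schindler with $B$ in place of $\Z/2$, required of every nontrivial class. The second removes the constraint that comes from the real place.

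\begin{theo}\label{theo3}
Let $1\leq d\leq4$ and let $B\neq0$ be a finite abelian group. Consider the del Pezzo surfaces $X$ of degree $d$ over $\Q$ with $X(\Q)\neq\emptyset$ and $\Br(X)/\Br(\Q)\cong B$.
\begin{enumerate}
\item[a)] There is, for every finite set $S$ of places, such a surface on which every nontrivial class works exactly at $S$, if and only if $B\cong(\Z/2)^r$ with $r\leq1,1,3,4$ for $d=4,3,2,1$, respectively.
\item[b)] There is, for every finite set $S$ of primes, such a surface for which $S$ is the set of places where some class is not silent, if and only if $B\in\cB_d$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor4}
Let $X$ be a del Pezzo surface of degree four over $\Q$ with an adelic point and $\Br(X)/\Br(\Q)\cong(\Z/2)^2$. Then some class works at a finite prime. In particular, $X$ fails weak approximation.
\end{coro}

Apart from \cite{JS}, the closest earlier results concern Ch\^atelet surfaces. H.~Wu \cite{Wu} constructs such surfaces over arbitrary number fields, failing weak approximation at prescribed places. For split Ch\^atelet surfaces, M.~Nakahara and S.~Roven \cite{NR} show that ramified places always obstruct weak approximation, cf.\ also C.\,S.~Dalawat's computation of the Chow groups \cite{Da}. For a particular family of degree four surfaces with Brauer group of order four, the failure of weak approximation is due to J.~Lyczak and R.~Sarapin \cite[Theorem~5.1]{LS}. The groups in $\cB_d$ are the torsion groups of the quotients of the root lattice $E_{9-d}$ by its root sublattices. In this form they appear in M.~Bright's work on singular del Pezzo surfaces \cite{Br1}, which he applied to bad reduction in \cite{Br2}.

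To prove Theorem~\ref{theo2}, we show that the cup product of two silent classes is an unramified character, even at wild places. The rest is lattice theory. For Theorem~\ref{theo1}, we use del Pezzo surfaces of degree one with a cuspidal anticanonical curve. Their local behaviour can be read off from the root system $E_8$. The main difficulty is that a class of even order may work at a prime where the reduction has a single node. Such primes have to be controlled. For $B=(\Z/2)^r$ and $\Z/6$, we do this with W.~Kai's extension \cite{Ka} of the Green--Tao--Ziegler theorem, in the spirit of \cite{HSW}.

\begin{rem}
For $d\leq3$ and $B\notin\cB_d$, Theorem~\ref{theo2} provides a prime at which a class is non-constant on zero-cycles. We do not decide whether there is always a prime at which a class is non-constant on rational points.
\end{rem}

\section{Brauer classes on a family of degree one del Pezzo surfaces}

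This section sets up the family from which all our surfaces are taken. It then gives one criterion for a class to be silent and two for a class to work.

Let $\Lambda$ be the positive definite lattice $E_8$, let $V=\Lambda\otimes\Q$, and let $W$ be the Weyl group. A root subsystem $R$ is \emph{parabolic} if it consists of all the roots in some subspace of $V$. Then $\Z R$ is primitive in $\Lambda$, so that $\Lambda\to\Hom(\Z R,\Z)$ is onto. Put $\ft=\Hom(\Lambda,\mathbb G_a)$. For a point $t$ of $\ft$, let $\Phi(t)$ be the set of roots on which $t$ vanishes. We call $t$ \emph{regular} if $\Phi(t)=\emptyset$.

\begin{fac}\label{family}
There are an integer $N$, divisible by $\#W$, and binary cubic forms $p,q$, whose coefficients are $W$-invariant polynomials on $\ft$ over $\Z[1/N]$, such that
$$X_t\colon\ y^2=x^3+xw\,p(s,w)+s^5w+w^3q(s,w)$$
defines a family $\cX\to\ft$ of degree one del Pezzo surfaces in $\mathbb P(1,1,2,3)$, with at most rational double points, and the following hold.
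\begin{enumerate}
\item[a)] There is a simultaneous minimal resolution $\widetilde\cX\to\cX$. Line bundles on $\widetilde\cX$ identify the Picard group of each geometric fibre with $\Z K\oplus\Lambda$.
\item[b)] Restriction to the cuspidal curve $C=\{w=0\}$ is the map $t\colon\Lambda\to\Pic^0(C)=\mathbb G_a$. The curves contracted in $X_t$ form a base of $\Phi(t)$.
\item[c)] For each geometric point $t$, the system $\Phi(t)$ is parabolic and its Weyl group is the stabilizer of $t$ in $W$.
\end{enumerate}
\end{fac}

\begin{proof}
This is classical, see \cite{Pi} and \cite{Sh}. We recall the construction. Blow up $\mathbb P^2$ successively in eight smooth points of a cuspidal cubic, not necessarily distinct. The strict transform $C$ is an irreducible anticanonical curve with $C^2=1$, so the result is a weak del Pezzo surface. Restriction of $\Lambda$ to $C$ identifies the parameter space $\mathbb G_a^8$ with $\ft$ over $\Z[1/3]$. By Riemann--Roch, a root is trivial on $C$ if and only if it or its negative is effective.

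Over $\Q$, the anticanonical model has a unique equation of the above form in which $sx/y$ gives the chosen coordinate on $\Pic^0(C)$. For regular $t$, the action of $W$ changes only the marking of the Picard group. Hence the coefficients are invariant. These statements, and c), spread out from $\Q$ to some $\Z[1/N]$.
\end{proof}

\begin{const}\label{classes}
Let $F$ be a field of characteristic zero and $\rho\colon\Gal(\overline F/F)\to W$ a continuous homomorphism. Let $\ft_\rho$ be the twist of $\ft$ whose $F$-points are the $t\in\ft(\overline F)$ with $\sigma\circ t=t\circ\rho(\sigma)$ for all $\sigma$. It is a vector space over $F$, and $\cX$ descends to a family over it, with the section $o=(0:0:1:1)$.

For regular $t\in\ft_\rho(F)$, the surface $X_t$ is smooth. By b) and c), the Galois group acts on $\Lambda$ through $\rho$. Thus $\Br(X_t)/\Br(F)=H^1(F,\Lambda)$. If $\lambda\in V$ satisfies $(\rho(\sigma)-1)\lambda\in\Lambda$ for all $\sigma$, we write $\alpha_\lambda$ for the class that vanishes at $o$ and corresponds to the cocycle $\sigma\mapsto(\rho(\sigma)-1)\lambda$.

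The same cocycle defines a class on the total space over the regular locus of $\ft_\rho$. Consequently, over a local field, the set of $t$ for which $\alpha_\lambda$ works is open. Over $\R$, it is a union of connected components of the regular locus.
\end{const}

For a root subsystem $R$, let $H_R$ be the torsion subgroup of $\Lambda/\Z R$.

\begin{lem}\label{H1}
Let $\Z R$ be generated by parabolic subsystems $R_j\subset R$. Let $G\subset W(R)$ be a subgroup containing a Coxeter element of each $R_j$. Then $H^1(G,\Lambda)$ consists of the classes of those $\lambda$ that are integral on $R$, and $\lambda\mapsto(\lambda,\cdot)$ induces an isomorphism
$$H^1(G,\Lambda)\cong\Hom(H_R,\Q/\Z).$$
These classes vanish on $G\cap W(R')$ for every parabolic subsystem $R'\subset R$.
\end{lem}

\begin{proof}
We have $H^1(G,\Lambda)=\{\lambda\in V:(g-1)\lambda\in\Lambda\text{ for all }g\in G\}/(\Lambda+V^G)$, and $V^G=R^\perp$. Let $g$ be a Coxeter element for a base $\{\beta_i\}$ of $R_j$. Then $(1-g)\lambda=\sum n_i\beta_i$, where the $n_i$ arise from the $(\lambda,\beta_i)$ by an integral unitriangular substitution. As $\Z R_j$ is primitive, $(g-1)\lambda\in\Lambda$ forces $\lambda$ to be integral on $R_j$. Conversely, if $\lambda$ is integral on $R$ then $(g-1)\lambda\in\Z R$ for all $g\in W(R)$.

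Since $\Lambda$ is unimodular, $\lambda$ lies in $\Lambda+R^\perp$ exactly when it is integral on $\Lambda\cap\Q R$. This gives the isomorphism. Applied to $R'$, it gives the last claim.
\end{proof}

\begin{crit}\label{silent}
Let $K$ be a $p$-adic field with $p\nmid N$, and let $t\in\ft_\rho(K)$ be regular and integral. Let $\Phi$ be the set of roots $\beta$ for which $t(\beta)$ is not a unit. Let $M$ be the intersection of $\Lambda$ with the $\Q$-span of all $(\rho(\sigma)-1)\beta$, for $\beta\in\Phi$. If $\lambda$ is integral on $M$, for example if it is integral on $\Phi$, then $\alpha_\lambda$ is silent.
\end{crit}

\begin{proof}
Note that $M\subset\Z\Phi$, as $\Phi$ is parabolic and Galois stable. Since $M$ is primitive, we may change $\lambda$ by an element of $\Lambda$ and assume $\lambda\perp M$. Then all the values $(\rho(\sigma)-1)\lambda$ are orthogonal to $\Phi$. If $\sigma$ is in the inertia group then $\rho(\sigma)\in W(\Phi)$, by Fact~\ref{family}.c). The value at $\sigma$ then also lies in $\Q\Phi$, so it is zero.

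Let $L$ be the splitting field of $\rho$ and $K'\subset L$ the maximal unramified subextension. Up to sign and a constant, $\alpha_\lambda$ is thus a cyclic algebra $(K'/K,f)$. Here $\operatorname{div}f$ is the norm of a divisor $D$, defined over $K'$, whose class is orthogonal to $\Phi$.

The equation of $X_t$ defines a model $\cY$ over $\cO_K$ with geometrically integral and normal special fibre. Over $\cO_L$, the class of $D$ extends to a line bundle on the resolution, of degree zero on all contracted curves. This bundle descends to $\cY_{\cO_L}$ by \cite[Theorem~12.1]{Li}. Hence the closure of $D$ is Cartier over $\cO_L$ and, by flat descent, over $\cO_{K'}$. Scale $f$ so that its divisor on $\cY$ is the norm of that closure. Locally on $\cY$, the function $f$ is then a unit times a norm. As $K'/K$ is unramified, $(K'/K,f)$ vanishes at every closed point of $X_t$.
\end{proof}

\begin{prop}\label{local}
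Let $K$ be a local field of characteristic zero and $t^*\in\ft_\rho(K)$. Let $\Psi$ be a Galois stable irreducible component of $\Phi(t^*)$, of type $A_{m-1}$ with $2\leq m\leq5$.
\begin{enumerate}
\item[a)] Let $K$ be $p$-adic. Suppose that the Galois group acts on $\Psi$ through $\Gal(L/K)\cong\Z/m$, a generator acting as a Coxeter element. If $m=2$, suppose that $-1$ is a norm from $L$. If $\lambda$ is not integral on $\Psi$ then $\alpha_\lambda$ works on $X_t$ for all regular $t$ near $t^*$.
\item[b)] Let $K=\R$ and $m=3$, and let complex conjugation act on $\Psi$ as $-1$. Then any base of $\Psi$ can be numbered $\beta_1,\beta_2$ so that the following holds near $t^*$ in the chamber $\operatorname{Im}t(\beta_i)>0$. On the wall $t(\beta_1)=0$, the corresponding node is an isolated real point, while on the wall $t(\beta_2)=0$ it is not. For regular $t$, the class $\alpha_\lambda$ works if $(\lambda,\beta_2)\notin\Z$.
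\end{enumerate}
\end{prop}

\begin{proof}
The component $\Psi$ corresponds to a $K$-rational singular point of $X_{t^*}$. Let $\cO$ be the henselian local ring of the total space at this point, and $\cO_0$ that of $\ft_\rho$ at $t^*$. By the Morse lemma and Weierstrass preparation, $\cO$ is given by an equation
$$Q(x,y)=P(z).$$
Here $Q$ is a nondegenerate quadratic form over $K$, and $P\in\cO_0[z]$ is monic and equals $z^m$ at $t^*$. Over $\overline K$ there is a simultaneous resolution, so $P=\prod(z-\theta_i)$ splits, cf.~\cite{Bri}.

Let $Y\subset\Spec\cO$ be the part over the regular locus. Over $\overline K$, it is the complement of some principal prime divisors in the resolution. By \cite[Theorem~12.1]{Li}, a line bundle on the resolution is determined by its degrees on the exceptional curves. Therefore $\Pic(Y_{\overline K})=\Hom(\Z\Psi,\Z)$, as a quotient of $\Lambda$. The units on $Y_{\overline K}$, modulo those from the base, form a uniquely divisible group. Hence, by Hochschild--Serre, an algebraic class in $\Br(Y)$ is determined, up to a class from the base, by its image in
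$$H^1(K,\Hom(\Z\Psi,\Z))=\Hom(\Z\Psi,\Q/\Z)^{\Gal(\overline K/K)}.$$
The image of $\alpha_\lambda$ is $(\lambda,\cdot)$. Classes from the base are constant on the fibres, and $K$-points near the singular point lift to any given pointed \'etale neighbourhood. So we may compute with any class that has the same image.

Explicitly, $\Pic(Y_{\overline K})=\Z^m/\Z(1,\ldots,1)$ is generated by the divisors $D_i=\{l=z-\theta_i=0\}$, where $l$ is a linear factor of $Q$. The Galois group acts through $\{\pm1\}\times S_m$, by permuting the factors of $Q$ and those of $P$. For $m\geq3$, this group acts faithfully.

a) Let $m\geq3$. Comparing eigenvalues, we see that a generator of $\Gal(L/K)$ fixes the factors of $Q$ and permutes the $\theta_i$ cyclically. So the equation is $xy=N_{L/K}(z-\theta_1)$. The cohomology group above is $\Z/m$, generated by the image of $(L/K,x)$. Let $x$ run through a fixed set of small representatives of $K^*/N(L^*)$. For $t$ near $t^*$, every nonzero multiple of $(L/K,x)$ is non-constant on the points $(x,P(0)/x,0)$.

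Let $m=2$ and $L=K(\sqrt\delta)$. Every ternary quadratic form over $K$ is isotropic over $L$. So the equation can be written $x^2-\delta y^2=c(z^2-c'\theta^2)$ with $c,c'\in K^*$ and $\theta\in\cO_0$. The Galois group acts on $D_1$ through $K(\sqrt{\delta c'})$, whence we may take $c'=1$. The nonzero class is $(\delta,z-\theta)=(\delta,c(z+\theta))$. At the points $(0,0,\mp\theta)$, its values are $(\delta,-2\theta)$ and $(\delta,2c\theta)$. These differ if $c$ is not a norm. If $c$ is a norm, fix two small values of $z$, a norm and a non-norm. For $t$ near $t^*$, both give small $K$-points, and the class distinguishes them.

b) Here we may take the equation $x^2+y^2=\prod(z-\theta_i)$, with real $\theta_1<\theta_2<\theta_3$ in the chamber. The three differences of the $\theta_i$ vanish on the three hyperplanes of $\Psi$. Let $\beta_1$ correspond to $\theta_1=\theta_2$ and $\beta_2$ to $\theta_2=\theta_3$. The real points are those with $z\in[\theta_1,\theta_2]$ or $z\geq\theta_3$, which gives the claim on the nodes. The nonzero classes are the $(-1,z-\theta_i)$, and only the first is constant. It corresponds to $D_1$, which has degree zero on $\beta_2$. But $\alpha_\lambda$ corresponds to $-2\lambda$, which has odd degree on $\beta_2$.
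\end{proof}

For $r=1,2,3,4$, let $\Phi_r$ be a parabolic subsystem of type $D_4$, $D_6$, $E_7$, $E_8$, respectively. Let $\iota_r\in W(\Phi_r)$ be the element that acts as $-1$ on $\Phi_r$. A base of $\Phi_r$ splits uniquely into two sets of mutually orthogonal roots. Their sizes are $(1,3)$, $(2,4)$, $(3,4)$, $(4,4)$, respectively.

\begin{prop}\label{real}
Let $K=\R$ and let $\rho$ send complex conjugation to $\iota_r$. Let $\Delta$ be a base of $\Phi_r$. Its two parts can be numbered $\Delta_0,\Delta_1$, with $\#\Delta_0=r$, so that the following holds. If $t\in\ft_\rho(\R)$ is regular, $\operatorname{Im}t>0$ on $\Delta$, and $\lambda$ is not integral on $\Delta_1$, then $\alpha_\lambda$ works on $X_t$.
\end{prop}

\begin{proof}
After a small perturbation, $\operatorname{Re}t$ vanishes on no root outside $\Phi_r$. Keep $\operatorname{Re}t$ fixed and let $\operatorname{Im}t$ move in the closed chamber of $\Delta$. Let $\Delta_0$ be the set of $\beta\in\Delta$ such that, on the wall of $\beta$, the node is an isolated real point. Apply Proposition~\ref{local}.b) to each edge of the Dynkin diagram. It shows that $\Delta_0$ is one of the two parts of $\Delta$ and that the other part has the required property.

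It remains to see that $\#\Delta_0\leq r$. Near the face where exactly $\pm\Delta_0$ vanishes, each isolated node opens into a sphere, because conjugation negates its root. With the component of $o$, this gives $\#\Delta_0+1$ components of $X_t(\R)$. A real del Pezzo surface with $n\geq1$ components has $H^1(\R,\Pic)\cong(\Z/2)^{2n-2}$, see \cite{Si}. Here this group is $\Z\Phi_r/2(\Z\Phi_r)^*$, of order $4^r$. So $n=r+1$.
\end{proof}

\section{Silent Brauer classes}

In this section we prove Theorem~\ref{theo2} and Corollary~\ref{cor4}. Let $X$ be a del Pezzo surface over a field $F$ of characteristic zero, and put $P=\Pic(X_{\overline F})$. Classes $\alpha,\beta\in\Br(X)$ define elements of $H^1(F,P)$. The intersection form then gives a character
$$\alpha\cup\beta\in H^2(F,\Z)=\Hom(\Gal(\overline F/F),\Q/\Z).$$

\begin{prop}\label{unram}
Let $X$ be a del Pezzo surface over a $p$-adic field $K$. If $\alpha,\beta\in\Br(X)$ are silent then $\alpha\cup\beta$ is unramified.
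\end{prop}

\begin{proof}
After subtracting constants, $\alpha$ and $\beta$ vanish on all zero-cycles. We may assume that both are killed by a power $n$ of a prime $\ell$. By \cite[Theorem~1.1]{CP}, $X$ has a regular, proper, flat model $\cY$ over $\cO_K$. By S.~Saito and K.~Sato \cite[Theorem~1.1.3]{SS}, the classes that vanish on all zero-cycles are exactly those in $\Br(\cY)$. (Their purity hypothesis holds in dimension three.) We now pass to the maximal unramified extension of $K$, whose Galois group is the inertia group $I$, and keep the notation.

Let $\cM$ be the derived direct image of $\mu_n$ from the flat site of $\cY$ to the \'etale site. It equals $\mu_n$ if $\ell\neq p$. If $\ell=p$, the Kummer sequence shows that it lies in degrees $0$ and $1$. Lift $\alpha$ to $a\in H^2(\cY,\cM)$, and let $b\in H^3(\cY,\cM)$ be the Kummer boundary of $\beta$. Then
$$a\cup b\in H^5\big(\cY,\tau_{\geq0}(\cM\otimes^L_{\Z/n}\cM)\big).$$
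By proper base change, this group may be computed on the special fibre. That is a surface over $\overline{\mathbb F}_p$. Its $\ell$-cohomological dimension is at most $4$ for $\ell\neq p$ and at most $2$ for $\ell=p$. The coefficients lie in degree $0$ in the first case and in degrees at most $2$ in the second. So the group vanishes.

Restrict to $X$. Since $I$ has cohomological dimension one, Hochschild--Serre gives
$$H^2(X,\mu_n)=(P/n)^I,\quad H^3(X,\mu_n)=H^1(I,P/n),\quad H^5(X,\mu_n^{\otimes2})=H^1(I,\Z/n),$$
compatibly with products. Up to signs, $b$ is the reduction of $\beta\in H^1(I,P)$, and $\alpha$ is the Bockstein of $a$. Hence $\alpha\cup\beta\in H^2(I,\Z)$ is, up to sign, the Bockstein of $a\cup b=0$.
\end{proof}

\begin{fac}\label{torsion}
Let $1\leq d\leq4$ and put $E_5=D_5$. For every root subsystem $R$ of $E_{9-d}$, the torsion subgroup of $E_{9-d}/\Z R$ belongs to $\cB_d$.
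\end{fac}

\begin{proof}
Extend a base of the parabolic closure of $R$ to a base of $E_{9-d}$. Adding the new simple roots to $R$ does not change the torsion. So we may assume that $R$ has maximal rank. The groups are then read off from the classification of such subsystems \cite{Dy}, cf.\ \cite[Theorem~6]{Br1}.
\end{proof}

The next proof uses coinvariant lattices without roots, an idea familiar from V.\,V.~Nikulin's work on $K3$ surfaces \cite{Ni}.

\begin{prop}\label{isotropic}
Let $X$ have degree $d\leq4$, and let $B\subset H^1(F,P)$ be a subgroup on which the cup product vanishes. Then $B\in\cB_d$.
\end{prop}

\begin{proof}
Let $G$ be the image of the Galois group in the isometry group of $P$. Put $P_0=(P^G)^\perp\subset K_X^\perp=E_{9-d}$, with the sign of the form reversed. As $P$ is unimodular, its projection to $P_0\otimes\Q$ is $P_0^*$. Thus
$$H^1(G,P)=\{\lambda\in P_0\otimes\Q:(g-1)\lambda\in P_0\text{ for all }g\in G\}/P_0^*.$$
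Write $B=M^*/P_0^*$ for a $G$-stable sublattice $M\subset P_0$ of finite index. Then $B$ is dual to $P_0/M$. The cup product of $\lambda$ and $\mu$ is the character $g\mapsto\pm(\lambda,(g-1)\mu)$. So the hypothesis says that $G$ lies in the group $\Gamma$ of isometries of $M$ that act trivially on $M^*/M$.

Let $R$ be the set of roots in $M$, so that $W(R)\subset\Gamma$. Suppose first that $\Gamma=W(R)$. Since $G$ fixes no nonzero vector of $M$, the system $R$ has full rank in $M$. Then $P_0/M$ is a quotient of the torsion subgroup of $E_{9-d}/\Z R$. The set $\cB_d$ is closed under quotients, so Fact~\ref{torsion} applies.

Otherwise, some $\gamma\in\Gamma$ of prime order $\ell$ preserves a chamber of $R$ and so fixes a vector in its interior. Let $M'\subset M$ be the orthogonal complement of $M^\gamma$, of rank $n\leq8$. It is even and contains no root, so its minimum is at least $4$. Moreover, $(\gamma-1)M'^*\subset M'$. This gives $\det M'\leq|\det(\gamma-1)|=\ell^{n/(\ell-1)}$. Writing $h_n$ for the Hermite constant, we obtain
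$$4\leq h_n(\det M')^{1/n}\leq h_n\,\ell^{1/(\ell-1)}.$$
But $h_n<2$ for $n\leq7$ and $h_8=2$, see \cite[Chapter~1]{CS}. Hence $n=8$, $\ell=2$, and $\det M'=2^8$. It follows that $d=1$, $P_0=E_8$, $M=M'$, and $\gamma=-1$. So $P_0/M$ has order $16$, and $2P_0\subset2M^*\subset M$. That is, $B\cong(\Z/2)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
Let $\alpha$ and $\beta$ be silent at all finite places. By Proposition~\ref{unram}, $\alpha\cup\beta$ is a character of the narrow class group. Its order divides that of $\Br(X)/\Br(k)$, so it is trivial. Now apply Proposition~\ref{isotropic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor4}]
By Theorem~\ref{theo2}, some class is not silent at some prime $p$. The blow-up of $X_{\Q_p}$ in a general rational point is a conic bundle with five degenerate fibres. On such a surface, every zero-cycle of degree one is rationally equivalent to a rational point \cite{CTC}. So the class works at $p$.
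\end{proof}

\section{Surfaces of degree one with prescribed local behaviour}

This section contains the proof of Theorem~\ref{theo1} for $d=1$. For each $B$, we choose $R$ and $G$ as in Lemma~\ref{H1} with $H_R\cong B$. We then look for a surjection $\rho\colon\Gal(\overline k/k)\to G$ and a regular $t\in\ft_\rho(k)$ such that $X_t$ satisfies i)--iii). The construction depends on whether $B$ has an element of order four.

\subsection{Two approximation lemmas}

For a finite set $\Sigma$ of places containing the archimedean ones, $\cO_\Sigma$ denotes the ring of $\Sigma$-integers.

\begin{fac}[W.~Kai]\label{kai}
Let $l_1,\ldots,l_n$ be pairwise non-proportional linear forms in two variables over $k$, and let $\Sigma$ be sufficiently large. Suppose given non-empty open subsets of $k_\nu^2$ for the finite $\nu\in\Sigma$, and non-empty open cones for the real $\nu$. Then they all contain a common point $(a,b)\in\cO_\Sigma^2$ such that the $l_i(a,b)$ generate distinct nonzero prime ideals of $\cO_\Sigma$.
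\end{fac}

\begin{proof}
See \cite[Proposition~13.2]{Ka}. For $k=\Q$, this is the form of the Green--Tao--Ziegler theorem used in \cite{HSW}.
\end{proof}

\begin{lem}\label{ab}
Let $c_1,\ldots,c_n\in k^*$ with $n\geq1$. For $\nu\in\Sigma$, let $a_\nu,b_\nu\in k_\nu^*$ be such that all the Hilbert symbols $(b_\nu,1-c_i^2a_\nu/b_\nu)_\nu$ are defined and trivial. Then there are $a,b\in k^*$ as follows. For finite $\nu\in\Sigma$, the pair $(a,b)$ is close to $(a_\nu,b_\nu)$, and for real $\nu$ a positive multiple of it is. For each $\nu\notin\Sigma$, either one of $a,b$ is a square in $k_\nu$, or $a,b$ are integral and all the $b-c_i^2a$ are units at $\nu$.
\end{lem}

\begin{proof}
We may assume that the $c_i^2$ are distinct. We may also enlarge $\Sigma$, taking squares $a_\nu,b_\nu$ at the new places, so that $2$ and the $c_i$ are $\Sigma$-units. Choose a principal prime $\mathfrak q=(\pi)$ outside $\Sigma$, with $\pi$ totally positive and very close to $1$ at the finite places of $\Sigma$. Put $a_{\mathfrak q}=\pi$, and let $b_{\mathfrak q}$ be a non-square unit.

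Apply Fact~\ref{kai} to $\Sigma\cup\{\mathfrak q\}$ and the forms $a$, $b$, and $l_i=b-c_i^2a$. Call the resulting primes $\mathfrak p_a$, $\mathfrak p_b$, and $\mathfrak p_i$. The symbol $(b,l_i/b)$ is trivial at every place other than $\mathfrak p_b$ and $\mathfrak p_i$. At $\mathfrak p_b$ it equals $(b,-a/b)=(b,a)$. By reciprocity, the quadratic character of $b$ at $\mathfrak p_i$ is independent of $i$. If it is $+1$, we are done.

Otherwise, we replace $(a,b)$ by $(\pi a,\pi b)$. The symbol $(\pi,l_i)$ is $-1$ at $\mathfrak q$ and trivial away from $\mathfrak q$ and $\mathfrak p_i$. So $\pi$ is a non-square at $\mathfrak p_i$, and $\pi b$ is a square there. Finally, $\pi a$ is a square at $\mathfrak q$.
\end{proof}

\begin{lem}\label{norms}
Let $\delta,\kappa\in k^*$, let $2,\delta,\kappa$ be $\Sigma$-units, and let $\nu_0\notin\Sigma$. For $\nu\in\Sigma$, let $n_\nu$ and $n_\nu+\kappa$ be values of $x^2-\delta y^2$ over $k_\nu$. Put $\Sigma'=\Sigma\cup\{\nu_0\}$. Then there is $n\in\cO_{\Sigma'}$, close to the $n_\nu$ and an arbitrarily large square at $\nu_0$, such that $\delta$ is a square at every place outside $\Sigma'$ that divides $n(n+\kappa)$.
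\end{lem}

\begin{proof}
Write $n_\nu=x_\nu^2-\delta y_\nu^2$ and $n_\nu+\kappa=(x_\nu+u_\nu)^2-\delta(y_\nu+v_\nu)^2$. By strong approximation, choose a nonzero $u\in\cO_{\Sigma'}$ close to the $u_\nu$. Then choose $v\in\cO_{\Sigma'}$ close to the $v_\nu$, coprime to $u$, and very large at $\nu_0$. So $\delta^2v^2-\delta u^2$ is a nonzero square at $\nu_0$, and $\kappa\neq\pm(u^2-\delta v^2)$.

The equation $2ux-2\delta vy=\kappa-u^2+\delta v^2$ defines an affine line over $\cO_{\Sigma'}$, with direction $(\delta v,u)$. On it, $n=x^2-\delta y^2$ satisfies $n+\kappa=(x+u)^2-\delta(y+v)^2$. The line contains $(0,0)$ or $(-u,-v)$ only modulo finitely many primes, and there we avoid these two points by a congruence. Strong approximation on the line gives solutions that are close to the $(x_\nu,y_\nu)$ and arbitrarily large at $\nu_0$. They have the required properties.
\end{proof}

For each finite $\nu\in S$, we fix a non-square $\delta_\nu\in k_\nu^*$ such that $-1$ and $2$ are norms from $k_\nu(\sqrt{\delta_\nu})$. For odd $\nu$, take the unramified class. For even $\nu$, use that $k_\nu^*/k_\nu^{*2}$ has order at least eight.

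We use the standard coordinates on $\Lambda$. The roots are the $\pm e_i\pm e_j$ and the $\frac12(\pm1,\ldots,\pm1)$ with an even number of minus signs.

\subsection{Groups without an element of order four}\label{first}

Here $G=G_2\times G_\ell$ is abelian, with $G_2$ killed by $2$ and $G_\ell$ by $\ell\in\{3,5\}$.

\smallskip
\emph{The case $B=(\Z/2)^r$.} Take $\Delta=\Delta_0\cup\Delta_1\subset\Phi_r$ as in Proposition~\ref{real}. Since $\iota_r\in W(\Phi_r)$, the set $J_0=\Delta_0$ extends to an orthogonal basis $J=J_0\sqcup J_1$ of $\Q\Phi_r$ consisting of roots. Put $R=\pm J$. Then $H_R=\Z\Phi_r/\Z J$ is generated by $\Delta_1$, and a comparison of determinants shows that it has order $2^r$.

The Dynkin diagram is a tree with a matching that covers $\Delta_0$. Hence pairing with $J_0$ maps $H_R$ onto $(\Z/2)^{J_0}$. This map is then an isomorphism, so $\Z J_1$ is primitive. Thus $\pm J_0$ and $\pm J_1$ are parabolic. Let $g_i$ be the product of the reflections in $J_i$, and put $G=G_2=\langle g_0,g_1\rangle$.

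\smallskip
\emph{The cases $B=\Z/3$, $(\Z/3)^2$, $\Z/5$.} Take $R=3A_2\subset E_6$, $4A_2$, $2A_4$, respectively. Let $G=G_\ell$ be generated by Coxeter elements $w_j$ of the components of $R$. Put $J=J_0=J_1=\emptyset$.

\smallskip
\emph{The case $B=\Z/6$.} Take $R=A_5+A_2+A_1$, and let $w$ be a Coxeter element of $A_5$. Then $w^3$ is the product of the reflections in three orthogonal roots $\varepsilon_1,\varepsilon_2,\varepsilon_3$, which $w^2$ permutes cyclically. Let $\pm\varepsilon_4$ be the roots of $A_1$. The vector $\frac12\sum\varepsilon_i$ is a root, and it represents the element of order two in $H_R$. So $J_1=\{\varepsilon_1,\varepsilon_2,\varepsilon_3\}$ and $J_0=\{\varepsilon_4\}$ are as in the first case, with $r=1$. Put $G_2=\langle g_0,g_1\rangle$ and $G_3=\langle w_1,w_2\rangle$, where $w_1=w^2$ and $w_2$ is a Coxeter element of $A_2$.

\smallskip
Lemma~\ref{H1} applies in each case. Put $V'=\Q J$ and $V''=V'^\perp$. We write $\beta=\beta'+\beta''$ and $t=t'+t''$ accordingly. The group $G_2$ acts trivially on $V''$.

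\begin{lem}\label{localdata}
Let $\nu\in S$. There are $\rho_\nu\colon\Gal(\overline k_\nu/k_\nu)\to G$, with unramified $G_\ell$-component, and a regular $t\in\ft_{\rho_\nu}(k_\nu)$ such that the classes coming from $H^1(G,\Lambda)$ satisfy Theorem~\ref{theo1}.i) or ii) at $\nu$. If $J\neq\emptyset$ then, in addition, $t'=\sqrt{\delta_\nu}\,\tau$ for a $G_\ell$-invariant linear form $\tau\colon V'\to k_\nu$, and $\tau(\beta)\tau(g_0\beta)$ is a norm from $k_\nu(\sqrt{\delta_\nu})$ for all $\beta\in\Phi_r\setminus\pm J$. Here $\delta_\nu=-1$ for real $\nu$.
\end{lem}

\begin{proof}
For real $\nu$, use Proposition~\ref{real}, with $\tau$ positive on $\Delta$ and very small on $J_0$. Then $\tau(\beta)$ and $\tau(g_0\beta)$ have the same sign for $\beta\notin\pm J$. For $B=\Z/6$, take $\tau=2$ on $J_1$ and $\tau(\varepsilon_4)>0$ small.

Let $\nu$ be finite, and put $g=\prod w_j$. Let $\rho_\nu$ map onto $\langle\iota_r\rangle$ via $k_\nu(\sqrt{\delta_\nu})$ and onto $\langle g\rangle$ via the unramified extension of degree $\ell$, as far as these groups are present. We give a point $t^*$ such that Proposition~\ref{local}.a) applies to all components of $\Phi(t^*)$ and $\Phi(t^*)$ generates $H_R$. Then every nontrivial class works for every regular $t$ near $t^*$.

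Let $B=(\Z/2)^r$. Choose squares with $|\eta|\ll|m_1|\ll\cdots\ll|m_4|$ and consider the linear form
$$(m_1+\eta,\ m_1,\ m_2+\eta,\ m_2,\ \eta,\ 0,\ m_3,\ m_4)$$
on $\Lambda$. Its value on each root is $\pm1$ or $\pm2$ times a square, hence a norm. For $\eta=0$, it vanishes on a parabolic subsystem $4A_1$. In $E_8$, parabolic subsystems of the same type are conjugate. So, after applying an element of $W$, this $4A_1$ contains $\Delta_1$. It then meets $\Phi_r$ exactly in $\pm\Delta_1$. Let $\tau$ be the restriction to $V'$, and take $t''$ general. For $\eta=0$, we get a point $t^*$ with $\Phi(t^*)=\pm\Delta_1$.

Let $B=\Z/3$ or $\Z/5$. Take a root $\gamma\in\Q R\setminus R$. It generates $H_R$. Its $g$-orbit spans a space of dimension $\ell-1$, the roots in which form a system $A_{\ell-1}$ with Coxeter element $g$. Let $t^*$ be general among the forms vanishing on this space. For $B=(\Z/3)^2$, do the same with the two roots $\varpi_2+\varpi_3+\varpi_4$ and $\varpi_1+\varpi_3-\varpi_4$, where the $\varpi_j$ are suitable fundamental weights of the four components. These roots generate $H_R$, and their orbits are orthogonal. So $\Phi(t^*)=2A_2$.

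Let $B=\Z/6$. Put $\tau=2$ on $J_1$ and $\tau(\varepsilon_4)=-6+2\eta$, with $\eta$ small and $6\eta$ a square. The products $\tau(\beta)\tau(g_0\beta)$ are $6\eta$ and $-8$ up to squares, hence norms. The roots in $V''$ form a system $D_4$, on which $g$ has no fixed vector. Take such a root $\gamma\notin R$. Its class in $H_R$ pairs evenly with $\varepsilon_4$, so it has order three. Define $t^*$ by $\eta=0$ and a nonzero $t''$ that vanishes on the plane spanned by $\gamma$ and $g\gamma$.

If $t^*(\beta)=0$ then $t^*(\beta')=t^*(\beta'')=0$, as $\iota_1$ is in the image of $\rho_\nu$. If $\beta'$ and $\beta''$ were both nonzero, both would have norm $1$. But the rational plane of $A_2$ has no vector of norm $1$. Hence $\Phi(t^*)=A_1+A_2$, containing $\frac12\sum\varepsilon_i$ and $\gamma$.
\end{proof}

\begin{theo}\label{no4}
Theorem~\ref{theo1} holds for $d=1$ if $B$ has no element of order four.
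\end{theo}

\begin{proof}
We choose $t'$, then $\rho$, and then $t''$. Let $\Sigma_0$ contain $S$, the archimedean places, those dividing $N$, and those whose residue field has at most $120$ elements. Let $\cE\subset V'$ be the finite set of all $\beta'$ and $(g-1)\beta'$, for $\beta$ a root and $g\in G$.

\smallskip
\emph{First step.} If $J=\emptyset$, put $t'=0$. Otherwise, choose $G_\ell$-invariant linear forms $\tau_0,\tau_1\colon V'\to k$, vanishing on $J_1$ and $J_0$ respectively, whose sum is close to the form $\tau$ of Lemma~\ref{localdata} at each $\nu\in S$. Take them general. Then $\tau_0$ vanishes on an element of $\cE$ only if that element lies in $\Q J_1$, and $\tau_1$ vanishes on a root of $\Phi_r$ only if that root lies in $\pm J_0$. Enlarge $\Sigma_0$ so that their nonzero values on $\cE$ are $\Sigma_0$-units.

Apply Lemma~\ref{ab} to $\Sigma_0$ and the numbers $c_\beta=\tau_0(\beta)/\tau_1(\beta)$, for $\beta\in\Phi_r\setminus\pm J$. For $\nu\in S$, take $a_\nu=b_\nu=\delta_\nu$. The symbols are trivial by Lemma~\ref{localdata}. For $\nu\in\Sigma_0\setminus S$, let one of $a_\nu,b_\nu$ be a square, which makes the symbols trivial as well. Arrange that, at some place, only $a_\nu$ is a square and, at another, only $b_\nu$ is. Then $k(\sqrt a,\sqrt b)$ has degree four. Put
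$$t'=\sqrt a\,\tau_0+\sqrt b\,\tau_1.$$
This defines a surjection $\rho_2$ onto $G_2$. Note that $t'$ vanishes on an element of $\cE$ only if that element lies in $\Q J_1$. Moreover, each $\nu\notin S$ satisfies one of the following conditions.
\begin{enumerate}
\item[(I)] $\rho_2$ maps the decomposition group into $W(J_0)$ or $W(J_1)$.
\item[(II)] $\nu\notin\Sigma_0$, the form $t'$ is integral at $\nu$, and $t'(\beta)$ is a unit for all roots $\beta\in V'\setminus\pm J$.
\end{enumerate}

\smallskip
\emph{Second step.} Choose $\Sigma_1\supset\Sigma_0$ outside which $\rho_2$ is unramified and the nonzero values of $t'$ on $\cE$ are units. So (II) holds outside $\Sigma_1$. By the Grunwald--Wang theorem, there are characters $\psi_j\colon\Gal(\overline k/k)\to\Z/\ell$, one for each $w_j$, as follows. They are linearly independent, have the restrictions required by Lemma~\ref{localdata} at $S$, and are trivial at $\Sigma_1\setminus S$. No two of them ramify at the same place. Then $\rho=\rho_2\prod w_j^{\psi_j}$ maps onto $G$. Let $\ft''\subset\ft_\rho$ be the subspace of the forms that vanish on $V'$.

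\smallskip
\emph{Third step. For each $\nu\notin S$, there is a non-empty open set of $t''\in\ft''(k_\nu)$ for which all classes are silent at $\nu$.}

If $\nu\in\Sigma_1$ satisfies (I), the classes vanish at $\nu$ by Lemma~\ref{H1}. In all other cases, (II) holds. Let $V''_\nu\subset V''$ be the subspace fixed by inertia. We take $t''$ integral and factoring through the projection to $V''_\nu$. Avoiding at most $120$ proper affine subspaces modulo $\nu$, we achieve that $t(\beta)$ is a unit for every root $\beta$ not orthogonal to $V''_\nu$.

Let $\beta$ be a root such that $t(\beta)$ is not a unit. If no $\psi_j$ ramifies at $\nu$ then $\beta\in V'$, so $\beta\in\pm J$ by (II). If $\psi_j$ ramifies then $\nu\notin\Sigma_1$, so $\beta'\in\Q J_1$ and $\beta''\in(w_j-1)V''$. Thus $\beta$ lies in the span of $J_1$ and the component of $R$ that belongs to $w_j$. These form a parabolic subsystem of $R$, of type $A_{\ell-1}$, $A_5$, or $3A_1+A_2$. In either case $\beta\in R$, and Criterion~\ref{silent} applies. It also applies to all regular points near $t$.

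\smallskip
\emph{Fourth step.} For $g\in G_\ell$ and a root $\beta$ with $g\beta''\neq\beta''$, consider the $t''$ that vanish on all $(g-1)g^i\beta''$. They form a subspace of codimension $\ell-1\geq2$. The union $Z\subset\ft''$ of these subspaces is defined over $k$. We claim that, for almost all $\nu$, all classes are silent whenever $t''$ is integral with reduction outside $Z$.

Indeed, let $g$ be the $G_\ell$-component of Frobenius. It is a power of Frobenius, so it preserves the set $\Phi$ of Criterion~\ref{silent}. Let $\beta\in\Phi$. As $t'$ is $g$-invariant, $t''$ vanishes modulo $\nu$ on all $(g-1)g^i\beta''$. Hence $g\beta''=\beta''$. Each $(\rho(\sigma)-1)\beta$ is therefore an element of $\cE$ on which $t'$ is not a unit. So it lies in $\Q J_1$. We get $M\subset\Z J_1\subset\Z R$, which proves the claim.

The complement of a closed subset of codimension at least two in affine space satisfies strong approximation off any one place, see \cite[Lemma~1.1]{We} or \cite{CX}. Apply this to $\ft''\setminus Z$, off a place $\nu_0\notin\Sigma_1$ at which $\rho$ is trivial. We obtain a $t''$ that approximates the data of Lemma~\ref{localdata} at $S$ and makes all classes silent elsewhere. By Lemma~\ref{H1}, $\Br(X_t)/\Br(k)\cong B$.
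\end{proof}

\subsection{The groups $\Z/2\times\Z/4$ and $\Z/4$}

Let $R^+$ consist of the roots $\pm e_i\pm e_j$ with $i,j$ in the same block $\{1,2,3\}$, $\{4,5,6\}$, or $\{7,8\}$. Put $R^-=R^+\setminus\{\pm(e_7-e_8)\}$, which lies in $E_7=(e_7-e_8)^\perp$. The class of $\omega=\frac12(1,\ldots,1)$ generates $H_{R^-}\cong\Z/4$. Together with $e_1-e_7$, it generates $H_{R^+}\cong\Z/2\times\Z/4$.

For $R=R^\pm$, put $G=W(D_3)^2\times\langle\iota\rangle$. Here $\iota$ is the product of the reflections in $e_7\pm e_8$ for $R^+$, and the reflection in $e_7+e_8$ for $R^-$. Lemma~\ref{H1} applies.

\begin{const}\label{cubics}
Fix $c,c',\delta,s\in k^*$ and nonzero $u_1,u_2\in\sqrt\delta\,k$, with $\kappa=c'^2-c^2\neq0$ and $u_1^2\neq u_2^2$. For given $(n_1,n_2)$, let $f$ be the monic cubic with
$$f(0)=-c^2,\qquad f(u_1^2)=-n_1,\qquad f(u_2^2)=-n_2.$$
Define $t=(t_1,\ldots,t_8)$, up to the action of $G$, by
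$$f=\prod_{i=1}^3(z-t_i^2),\quad t_1t_2t_3=c,\qquad f-\kappa=\prod_{i=4}^6(z-t_i^2),\quad t_4t_5t_6=c'.$$
For $R^+$, put $(t_7,t_8)=(u_1,u_2)$. For $R^-$, put $t_7,t_8=\frac12(u_1+u_2)\pm s$. If $t$ is regular, it defines a homomorphism $\rho$ to $G$ with $t\in\ft_\rho(k)$. The same construction applies over the $k_\nu$.
\end{const}

Since $f$ and $f-\kappa$ have no common zero, $t$ vanishes on no root $\pm e_i\pm e_j$ that joins the first two blocks.

\begin{lem}\label{localdata4}
Let $\nu\in S$. There are data over $k_\nu$ as in Construction~\ref{cubics} such that $t$ is regular, the classes coming from $H^1(G,\Lambda)$ satisfy Theorem~\ref{theo1}.i) or ii) at $\nu$, and the $n_i$ and $n_i+\kappa$ are nonzero norms from $k_\nu(\sqrt\delta)$.
\end{lem}

\begin{proof}
Let $\nu$ be real. Take $\delta=1$, a general $f$ with two negative zeros, and $c'$ close to $c$. Exactly four of the $t_i$ are imaginary. The two of largest absolute value, $t_i$ and $t_j$, lie in different blocks. Proposition~\ref{real} applies with $r=1$, and $\Delta_1$ contains one of the roots $\pm e_i\pm e_j$. Its class in $H_R$ is $2\omega\neq0$.

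Let $\nu$ be finite, and take $\delta=\delta_\nu$. As $-1$ is a norm, $k_\nu(\sqrt\delta)$ lies in a cyclic quartic extension, with generator $\sigma$. Choose $t_2\neq0$ in it with $\sigma^2t_2=-t_2$. Put $t_3=\sigma t_2$ and $t_1=\sqrt\delta$. Then $c=t_1t_2t_3\in k_\nu$. We start from the degenerate point $t^*$ given by
$$(t_4,t_5,t_6)=(t_1,t_2,t_3),\qquad u_1=t_1,\qquad u_2=-3t_1,\qquad s=1.$$
The numbers $1,t_1,t_2,t_3$ are linearly independent over $\Q$. So $\Phi(t^*)$ has a component $A_3$, spanning the same space as $e_2-e_5$, $e_3-e_6$, and $e_1+e_4+e_7+e_8$. The other roots of $\Phi(t^*)$ are the differences of $e_1,e_4,e_7$ for $R^+$, and $\pm(e_1-e_4)$ for $R^-$. On the $A_3$, the element $\rho(\sigma)$ has the eigenvalues $-1$ and $\pm\sqrt{-1}$, so it is a Coxeter element. The $A_3$ contains the root $\omega-e_5-e_6$, whose class is $\omega$. By Proposition~\ref{local}.a), every class that is nontrivial on $\omega$ works near $t^*$.

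Staying in this neighbourhood, move $c'$ so that $\kappa$ is a small nonzero norm. Then move $u_2$ into general position. For $R^-$, the new point is regular. For $R^+$, it vanishes only on $\pm(e_1-e_7)$, and Proposition~\ref{local}.a) shows that the remaining nontrivial classes work near it. Finally, move $u_1$ so that $t_1^2-u_1^2$ is a nonzero norm, much smaller than $\kappa$.

Now $n_i=(t_1^2-u_i^2)\,N(t_2^2-u_i^2)$, and $t_1^2-u_2^2$ is close to the norm $-8\delta$. So $n_1$ and $n_2$ are norms. Up to squares, $n_1+\kappa$ equals $\kappa$ and $n_2+\kappa$ equals $n_2$.
\end{proof}

\begin{lem}\label{surface}
For fixed $c,c'$, the points $(t_1,\ldots,t_6)$ of Construction~\ref{cubics} form a geometrically irreducible surface $Y$. For general $(t_7,t_8)$, no root vanishes identically on $Y$, and outside finitely many points of $Y$ one has $\Phi(t)\subset R$ or $\#\Phi(t)=2$.
\end{lem}

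\begin{proof}
The surface $Y$ is the fibre product of two $W(D_3)$-covers of the $(n_1,n_2)$-plane, namely the irreducible surfaces $t_1t_2t_3=c$ and $t_4t_5t_6=c'$. Thus the stabilizer of a component surjects onto both factors $W(D_3)\cong S_4$. At a point with $t_1=t_2=t_3$, the second cover is \'etale. So only one component passes through it, and the stabilizer of that component contains $S_3\times1$. The normal closure of $S_3$ in $S_4$ is $S_4$. Hence the stabilizer is the whole group, and $Y$ is irreducible.

The linear forms vanishing on $Y$ are a representation of $W(D_3)^2$. If it were nonzero, it would contain $t_1$ or $t_4$, contrary to $cc'\neq0$. So $Y$ lies in no hyperplane through the origin.

A root outside $R$ that vanishes somewhere must involve $t_7$ or $t_8$. Its zero locus in $Y\times\mathbb A^2$ is isomorphic to $Y\times\mathbb A^1$, and no root independent of it vanishes identically there. So the two roots have a common zero locus of dimension at most two. Its general fibre over $\mathbb A^2$ is finite.
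\end{proof}

\begin{theo}\label{with4}
Theorem~\ref{theo1} holds for $d=1$ and $B=\Z/2\times\Z/4$ or $\Z/4$.
\end{theo}

\begin{proof}
Choose general $c,c',\delta,s,u_1,u_2$ over $k$, with $\delta$ a non-square, that approximate the data of Lemma~\ref{localdata4}. Let $Z$ be the finite image, in the $(n_1,n_2)$-plane, of the exceptional points of Lemma~\ref{surface}.

For each $\gamma\in W(D_3)^2$, choose a separate large place at which $\delta$ is a square. By the Lang--Weil estimate for the twist of $Y$ by $\gamma$, there is a local pair $(n_1,n_2)$ for which $t$ has regular reduction and Frobenius acts as $\gamma$. All classes are then silent there. These conditions force the image of $\rho$ to meet every conjugacy class of $W(D_3)^2$. Hence the image contains $W(D_3)^2$ and equals $G$.

Let $\Sigma$ be a large finite set containing these places, $S$, and the archimedean ones. We require that, outside $\Sigma$, Construction~\ref{cubics} and Lemma~\ref{surface} have good reduction, $N$, $\delta$, and $\kappa$ are units, and the residue fields are large compared with $\#Z$.

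At the places of $\Sigma$ not yet considered, take $f=z^3-Tz(z-1)-c^2$ with $T$ a large square. Each of $f$ and $f-\kappa$ has a zero close to $1$ and a zero whose ratio to $T$ is close to $1$. So all their zeros are squares, and $t_1,\ldots,t_6\in k_\nu$. The $n_i$ and $n_i+\kappa$ are then norms. The decomposition group maps into $\langle\iota\rangle$, so the classes vanish by Lemma~\ref{H1}.

Choose $\nu_0\notin\Sigma$ at which $\delta$ and $u_2^2-u_1^2$ are squares. Use Lemma~\ref{norms} to find $n_1$, different from the first coordinates of the points of $Z$. It is congruent to one of them only at finitely many places outside $\Sigma\cup\{\nu_0\}$. At those, require $n_2$ and $n_2+\kappa$ to be units and $(n_1,n_2)$ to reduce outside $Z$. Now use Lemma~\ref{norms} again to find $n_2$.

We have $f=f_0-Tz(z-u_1^2)$, where $f_0$ is independent of $n_2$ and $T=n_2/\big(u_2^2(u_2^2-u_1^2)\big)$. At $\nu_0$, the number $T$ is a large square. As before, it follows that $\rho$ is trivial at $\nu_0$.

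Finally, let $\nu\notin\Sigma\cup\{\nu_0\}$. Then $t$ is integral, and the set $\Phi$ of Criterion~\ref{silent} is contained in $R$ or is a pair $\pm\beta$. The criterion applies unless $\beta\notin R$ and some $\rho(\sigma)$ negates $\beta$. In that case $2\beta\in\Z R$, so $\beta=\pm e_i\pm e_j$ joins two blocks. As $\kappa$ is a unit, these are not the first two. Hence $R=R^+$ and, say, $j\in\{7,8\}$. Then $\nu$ divides $n_{j-6}(n_{j-6}+\kappa)$, so $\delta$ is a square at $\nu$. But then $\rho(\sigma)$ fixes $e_j$, a contradiction.
\end{proof}

\section{Consequences for del Pezzo surfaces of higher degree}

It remains to pass from degree one to the other degrees, and to combine the two main theorems.

\begin{proof}[Proof of Theorem~\ref{theo1}]
Theorems~\ref{no4} and~\ref{with4} give a surface $X_t$ of degree one whose Galois group lies in $W(R)$. For $B=\Z/2$ the system $R$ lies in $D_4\subset D_5$, and for $B=\Z/3$ it lies in $E_6$. For $B=\Z/4$, $(\Z/2)^2$, and $(\Z/2)^3$, it lies in $E_7$. So if $B\in\cB_d$ then $R$ lies in a parabolic subsystem $E_{9-d}$.

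Such a subsystem is orthogonal to $d-1$ disjoint exceptional curves. These are fixed by the Galois group, and each is a projective line over $k$. Contracting them gives a del Pezzo surface $X$ of degree $d$ with a rational point and the same Brauer group. Over every extension field, the points of $X$ lift to $X_t$. Therefore i)--iii) hold for $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo3}]
In both parts, existence follows from Theorem~\ref{theo1}. For the converse in b), take $S=\emptyset$ and apply Theorem~\ref{theo2}.

For the converse in a), take $S=\{\infty\}$. Evaluation then embeds $B$ into the group of maps $\pi_0(X(\R))\to\Z/2$, modulo constants. A real del Pezzo surface of degree $4,3,2,1$ has at most $2,2,4,5$ connected components, respectively \cite{Si}. This gives the stated bounds on $r$.
\end{proof}

\end{document}
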